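\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\let\phi=\varphi
\let\epsilon=\varepsilon

\begin{document}

\title{A short proof of uniqueness and stability for an\\ inverse spectral problem in a periodic waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\omega\subset\R^2$ be a bounded $C^{1,1}$ domain and let $V_1,V_2$ be bounded real potentials on $\omega\times\R$, both $2\pi$-periodic along the axis. Kavian, Kian and Soccorsi proved that the Fourier transform of $V_1-V_2$ over a period cell is bounded by a multiple of the asymptotic distance between the Floquet eigenvalues at a single quasi-momentum, provided that the differences of the normal derivatives of the eigenfunctions are square summable. We give a short proof of this theorem, which also yields the best constant. After making the two operators isospectral by a bounded perturbation, we expand two plane waves in both bases of eigenfunctions and compute one series in two ways. No non-homogeneous boundary value problem and no Poincar\'e--Steklov operator is needed.
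\end{abstract}

\noindent{\bf Keywords:} Borg--Levinson theorem, boundary spectral data, stability, periodic waveguide, sum rule.

\section{Introduction}

This paper gives a new proof of the results of O.~Kavian, Y.~Kian \& E.~Soccorsi \cite{KKS} on the recovery of a potential from incomplete boundary spectral data. Theorems \ref{thm:cell}--\ref{thm:asymptotic} below are theirs, and carry the same numbers as in \cite{KKS}. The main one is Theorem \ref{thm:stability}, which implies the other three.

Given a bounded $C^{1,1}$ domain $\omega\subset\R^2$, of area $|\omega|$, put
$$
\Omega:=\omega\times\R,\qquad Y:=\omega\times(0,2\pi),\qquad \Gamma:=\partial\omega\times[0,2\pi],
$$
and write $x=(x',x_3)$ for the points of $\Omega$. Fix $\theta\in[0,2\pi)$. Let $H^2_\theta(Y)$ be the space of all $u\in H^2(Y)$ such that
\begin{equation}\label{eq:QP}
u(\cdot,2\pi)=\e^{\ii\theta}u(\cdot,0)\quad\mbox{and}\quad
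\partial_3u(\cdot,2\pi)=\e^{\ii\theta}\partial_3u(\cdot,0)\quad\mbox{in }\omega .
\end{equation}
For $m=1,2$ and $V_m\in L^\infty(Y;\R)$, consider
$$
A_{m,\theta}:=-\Delta+V_m\quad\mbox{with domain}\quad
D_\theta:=\{u\in H^2_\theta(Y)\;;\;u=0\mbox{ on }\Gamma\}.
$$
This operator is self-adjoint in $L^2(Y)$, is bounded from below, and has a compact resolvent. (These standard facts follow, by Fourier expansion in $x_3$, from the self-adjointness of the Laplacian on $H^2(\omega)\cap H^1_0(\omega)$; see \cite[Theorem 2.2.2.3]{Gr}.) Let $(\lambda_{m,k})_{k\ge1}$ be its eigenvalues, in non-decreasing order and counted with multiplicity, and let $(\phi_{m,k})_{k\geq1}$ be any corresponding orthonormal basis of eigenfunctions. With ${\bf n}$ the outward unit normal, set
$$
\psi_{m,k}:=\frac{\partial\phi_{m,k}}{\partial{\bf n}}\Big|_\Gamma\in L^2(\Gamma).
$$
Since $\theta$ never varies, it is omitted from these notations.

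\begin{theorem}\label{thm:cell}
Let $V_1,V_2\in L^\infty(Y;\R)$. If there is an integer $N\geq1$ such that
\begin{equation}\label{eq:finite}
(\lambda_{1,k},\psi_{1,k})=(\lambda_{2,k},\psi_{2,k})\quad\mbox{for all }k\geq N+1,
\end{equation}
then $V_1=V_2$ in $Y$.
\end{theorem}

\subsection{The spectral data of the waveguide}

Suppose that $V_m\in L^\infty(\Omega;\R)$ is $2\pi$-periodic in $x_3$. The Floquet--Bloch--Gel'fand transform turns the Dirichlet realization of $-\Delta+V_m$ in $L^2(\Omega)$ into the direct integral of the operators $A_{m,\theta}$ built on $V_m|_Y$ (see \cite[\S XIII.16]{RS}). Its \emph{Floquet boundary spectral data} at $\theta$ are, by definition, the above pairs $(\lambda_{m,k},\psi_{m,k})_{k\geq1}$. We identify a periodic potential with its restriction to $Y$, so that each statement about the cell is also a statement about the waveguide.

\subsection{Main results in an infinite waveguide}

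In the next three theorems, $V_1,V_2\in L^\infty(\Omega;\R)$ are $2\pi$-periodic in $x_3$, and the data are taken at one arbitrary $\theta\in[0,2\pi)$.

\begin{theorem}\label{thm:guide}
If \eqref{eq:finite} holds for some $N\geq1$, then $V_1=V_2$ in $\Omega$.
\end{theorem}

Put $V:=(V_1-V_2)1_Y$ and
$$
\widehat V(\xi):=(2\pi)^{-3/2}\int_YV(x)\,\e^{-\ii\xi\cdot x}\,dx,\qquad \xi=(\xi',j)\in\R^2\times\Z .
$$

\begin{theorem}\label{thm:stability}
Assume that
\begin{equation}\label{eq:ell2}
\sum_{k\geq1}\|\psi_{1,k}-\psi_{2,k}\|_{L^2(\Gamma)}^2<\infty .
\end{equation}
Then, for every $\xi\in\R^2\times\Z$ and every $N\geq1$,
\begin{equation}\label{eq:stability}
|\widehat V(\xi)|\leq\frac{|\omega|}{\sqrt{2\pi}}\;\sup_{k\geq N}|\lambda_{1,k}-\lambda_{2,k}| .
\end{equation}
\end{theorem}

In \cite{KKS} the constant is unspecified, and depends on $\omega$ and on a bound for $\|V_m\|_\infty$. The one in \eqref{eq:stability} cannot be lowered: when $V_1-V_2$ is constant, one may take $\phi_{1,k}=\phi_{2,k}$, and equality holds at $\xi=0$.

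\begin{theorem}\label{thm:asymptotic}
If \eqref{eq:ell2} holds and $\lambda_{1,k}-\lambda_{2,k}\to0$ as $k\to\infty$, then $V_1=V_2$.
\end{theorem}

\subsection{A short review of the existing proofs}

The one-dimensional theory is due to G.~Borg \cite{Bo} and N.~Levinson \cite{Le}. In bounded domains of higher dimension, A.~Nachman, J.~Sylvester \& G.~Uhlmann \cite{NSU} and R.~G.~Novikov \cite{No} recovered the potential from the complete boundary spectral data. H.~Isozaki \cite{Is} allowed finitely many pairs to be missing, and M.~Choulli \& P.~Stefanov \cite{CS} treated data whose differences decay like suitable powers of $k$. Condition \eqref{eq:ell2} was introduced in \cite{KKS}. Later work covers magnetic operators \cite{Ki,BCDKS}, unbounded potentials \cite{BKMS,KS} and Robin conditions \cite{CMS}.

The simplest earlier proof we know is the version of the argument of \cite{KKS} given for bounded domains by E.~Soccorsi \cite{So}; see also Y.~Kian \& E.~Soccorsi \cite{KS}. (The short proof of M.~Choulli \cite{Ch} concerns a different statement, in which the differences of the eigenvalues are summable.) The proofs in \cite{KKS,So,KS} have the same four stages.
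\begin{enumerate}
\item One solves the non-homogeneous Dirichlet problem at an energy $\lambda$, and proves Isozaki's formula, which gives $\widehat V$ in terms of the Poincar\'e--Steklov operators.
\item The spectral series of such an operator need not converge, so one subtracts the solution at a second energy $\mu$ and expands the normal derivative of the difference.
\item An elliptic estimate and a trace theorem show that the difference of the two Poincar\'e--Steklov operators tends strongly to zero as $\mu\to-\infty$.
\item One lets $\mu\to-\infty$, and then $|\lambda|\to\infty$, in a series whose denominators involve both energies and both spectra.
\end{enumerate}
In the waveguide, \cite{KKS} also uses three families of exponentials, for $j>0$, $j<0$ and $j=0$.

The present proof solves no boundary value problem and differentiates no series on the boundary. The differences $\lambda_{1,k}-\lambda_{2,k}$ are absorbed at the outset into a bounded operator $B$, which leaves only one spectrum. For two plane waves $u,v$, a certain series is then equal to $((V-B)u|v)$ by the resolvent identity, and to $2((V-B)u|v)+o(1)$ by Green's formula. Hence $((V-B)u|v)\to0$, and \eqref{eq:stability} follows from the Cauchy--Schwarz inequality.

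To our knowledge, the isospectral reduction and this double computation are new in this problem. The other ingredients are borrowed. Testing with exponentials at an energy of large imaginary part is Isozaki's idea \cite{Is}. Approximate solutions whose amplitude is constant along the rays come from geometric optics, and are used for instance in \cite{Ki}. Splitting a difference of products as in \eqref{eq:split} is done in \cite{CS,KKS}, and the control of the tails of the series by Parseval's identity and \eqref{eq:ell2} comes from \cite{KKS}. Finally, Lemma \ref{lem:sum} is proved by the classical Yosida approximation, which takes over the role of the limit $\mu\to-\infty$ in \cite{NSU,KKS}.

\medskip
Section \ref{sec:prelim} contains the isospectral reduction and a sum rule. A formula for $\widehat V$ is established in Section \ref{sec:formula}, and the four theorems are read off from it in Section \ref{sec:proof}.

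\section{Notations and preliminary results}\label{sec:prelim}

We write $(\cdot|\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(Y)$, and $\langle\cdot,\cdot\rangle$ for the scalar product of $\ell^2$. Both products are linear in the first argument. By Parseval's identity, the maps
$$
F_m:L^2(Y)\longrightarrow\ell^2,\qquad F_mf:=\big((f|\phi_{m,k})\big)_{k\geq1},
$$
are unitary. The min-max principle gives $|\lambda_{1,k}-\lambda_{2,k}|\leq\|V\|_\infty$, so that
$$
Bf:=\sum_{k\geq1}(\lambda_{1,k}-\lambda_{2,k})\,(f|\phi_{2,k})\,\phi_{2,k}
$$
defines a bounded self-adjoint operator on $L^2(Y)$. Introduce the bounded self-adjoint operators
$$
Q_1:=V_1,\qquad Q_2:=V_2+B,\qquad Q:=Q_1-Q_2=V-B,
$$
and let $L_m:=-\Delta+Q_m$, with domain $D_\theta$. Adding $B$ moves the eigenvalues of $A_{2,\theta}$ without changing its eigenfunctions: with $\lambda_k:=\lambda_{1,k}$, we have
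\begin{equation}\label{eq:iso}
L_m\phi_{m,k}=\lambda_k\phi_{m,k}\qquad\mbox{for }m=1,2\mbox{ and }k\geq1 .
\end{equation}
For $u\in H^2_\theta(Y)$ and $\lambda\in\mathbb{C}$, Green's formula therefore gives
\begin{equation}\label{eq:green}
(\lambda_k-\lambda)(u|\phi_{m,k})
=\big((-\Delta+Q_m-\lambda)u\,\big|\,\phi_{m,k}\big)-\int_\Gamma u\,\overline{\psi_{m,k}}\,d\sigma .
\end{equation}
Indeed $\phi_{m,k}$ vanishes on $\Gamma$, and the integrals over the faces $x_3=0$ and $x_3=2\pi$ cancel by \eqref{eq:QP}.

The following sum rule is obvious when $u\in D_\theta$. Its point is that it requires no boundary condition.

\begin{lemma}\label{lem:sum}
Let $u,v\in L^2(Y)$ and $\lambda\in\mathbb{C}$, and set
$$
c_k:=(u|\phi_{1,k})(\phi_{1,k}|v)-(u|\phi_{2,k})(\phi_{2,k}|v).
$$
If the series $\sum_k(\lambda_k-\lambda)c_k$ converges absolutely, then its sum is $(Qu|v)$.
\end{lemma}

\begin{proof}
By Parseval's identity, $\sum_kc_k$ converges absolutely and its sum is $0$. We may thus assume that $\lambda=0$. For $t>0$ let $R_m:=(I+\ii tL_m)^{-1}$. The resolvent identity $R_2-R_1=\ii t\,R_1QR_2$, together with \eqref{eq:iso} and $\sum_kc_k=0$, gives
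$$
(R_1QR_2u|v)=-\frac1{\ii t}\sum_{k\geq1}\frac{c_k}{1+\ii t\lambda_k}
=\sum_{k\geq1}\frac{\lambda_kc_k}{1+\ii t\lambda_k}\,.
$$
The numbers $(1+\ii t\lambda_k)^{-1}$ have modulus at most $1$ and tend to $1$ as $t\to0$. By dominated convergence, the right hand side tends to $\sum_k\lambda_kc_k$. For the same reason the contractions $R_m$ tend strongly to $I$, so the left hand side tends to $(Qu|v)$.
\end{proof}

\section{A representation formula}\label{sec:formula}

Fix $\xi=(\xi',j)\in\R^2\times\Z$. Choose a unit vector $\eta=(\eta',0)\in\R^3$ with $\eta'\cdot\xi'=0$, and let $\kappa:=(0,0,\theta/2\pi)$. For $\tau\geq1$ set $z:=\tau^2+\ii/\tau$ and $\lambda:=z^2$, so that $\operatorname{Im}\lambda=2\tau$. The plane waves
$$
u_\tau(x):=\e^{\ii(z\eta+\kappa)\cdot x},\qquad
v_\tau(x):=\e^{\ii(\overline z\eta+\kappa+\xi)\cdot x}
$$
belong to $H^2_\theta(Y)$ and satisfy $u_\tau\overline{v_\tau}=\e^{-\ii\xi\cdot x}$. Since $\eta$ is orthogonal to $\kappa$ and to $\xi$,
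\begin{equation}\label{eq:quasi}
(-\Delta-\lambda)u_\tau=|\kappa|^2u_\tau,\qquad
(-\Delta-\overline\lambda)v_\tau=|\kappa+\xi|^2v_\tau .
\end{equation}
As $\tau\to\infty$, the moduli $|u_\tau|=\e^{-\eta\cdot x/\tau}$ and $|v_\tau|=\e^{\eta\cdot x/\tau}$ tend to $1$ uniformly on $\overline Y$. From this and the Riemann--Lebesgue lemma we get
\begin{equation}\label{eq:weak}
\|u_\tau\|,\ \|v_\tau\|\to|Y|^{1/2},\qquad\mbox{and}\qquad
u_\tau,\ v_\tau\rightharpoonup0\quad\mbox{weakly in }L^2(Y),
\end{equation}
where $|Y|=2\pi|\omega|$.

\begin{theorem}\label{thm:formula}
If \eqref{eq:ell2} holds, then
\begin{equation}\label{eq:formula}
\int_YV(x)\,\e^{-\ii\xi\cdot x}\,dx
=\lim_{\tau\to\infty}\sum_{k\geq1}(\lambda_{1,k}-\lambda_{2,k})\,(u_\tau|\phi_{2,k})\,(\phi_{2,k}|v_\tau).
\end{equation}
\end{theorem}

\begin{proof}
Write $u,v$ for $u_\tau,v_\tau$. Below, ``bounded'' and $o(1)$ refer to $\tau\to\infty$, with $\xi,V_1,V_2$ fixed. The integral in \eqref{eq:formula} is $(Vu|v)$ and the series is $(Bu|v)$, so we have to show that $(Qu|v)\to0$.

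\smallskip
\noindent\emph{Step 1: the boundary terms.}
For $w\in C(\overline Y)$ put
$$
Kw:=\Big(\int_\Gamma w\,\overline{(\psi_{1,k}-\psi_{2,k})}\,d\sigma\Big)_{k\geq1}.
$$
The $k$-th entries of $Ku$ and $Kv$ have modulus at most $C\epsilon_k$, where $C$ is independent of $\tau$ and $k$, and $\epsilon_k:=\|\psi_{1,k}-\psi_{2,k}\|_{L^1(\Gamma)}$ is square summable by \eqref{eq:ell2}. Thus $Ku$ and $Kv$ are bounded in $\ell^2$. Moreover, for every $n\geq1$,
$$
|\langle Ku,F_1v\rangle|\leq C\sum_{k<n}\epsilon_k\,|(v|\phi_{1,k})|+C\,\|v\|\Big(\sum_{k\geq n}\epsilon_k^2\Big)^{1/2},
$$
and likewise for $\langle F_2u,Kv\rangle$. Letting $\tau\to\infty$ and then $n\to\infty$, we deduce from \eqref{eq:weak} that
\begin{equation}\label{eq:K}
\langle Ku,F_1v\rangle\to0,\qquad\langle F_2u,Kv\rangle\to0 .
\end{equation}

\noindent\emph{Step 2: the plane waves have almost the same coefficients in both bases.}
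The functions
$$
f_m:=(|\kappa|^2+Q_m)u,\qquad g_m:=(|\kappa+\xi|^2+Q_m)v
$$
are bounded in $L^2(Y)$, and $f_1-f_2=Qu$, $g_1-g_2=Qv$. Define two sequences $p,q$ by
$$
p_k:=(\lambda_k-\lambda)\,(u|\phi_{1,k}-\phi_{2,k}),\qquad
q_k:=(\lambda_k-\overline\lambda)\,(v|\phi_{1,k}-\phi_{2,k}).
$$
Apply \eqref{eq:green} to $(u,\lambda)$ and to $(v,\overline\lambda)$, and subtract the case $m=2$ from the case $m=1$. In view of \eqref{eq:quasi}, this gives
\begin{equation}\label{eq:pq}
p=F_1f_1-F_2f_2-Ku,\qquad q=F_1g_1-F_2g_2-Kv .
\end{equation}
Hence $p$ and $q$ are bounded in $\ell^2$. Since $|\lambda_k-\lambda|=|\lambda_k-\overline\lambda|\geq2\tau$ for all $k$, it follows that
\begin{equation}\label{eq:close}
\|F_1u-F_2u\|_{\ell^2}+\|F_1v-F_2v\|_{\ell^2}\leq\frac{\|p\|_{\ell^2}+\|q\|_{\ell^2}}{2\tau}\to0 .
\end{equation}

\noindent\emph{Step 3: one series computed in two ways.}
With $c_k$ as in Lemma \ref{lem:sum}, we have
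\begin{equation}\label{eq:split}
(\lambda_k-\lambda)c_k=p_k\,(\phi_{1,k}|v)+(u|\phi_{2,k})\,\overline{q_k}.
\end{equation}
The right hand side is absolutely summable by the Cauchy--Schwarz inequality. For each $\tau$, Lemma \ref{lem:sum} therefore yields
$$
(Qu|v)=\langle p,F_1v\rangle+\langle F_2u,q\rangle .
$$
Now insert \eqref{eq:pq} in these two products. By \eqref{eq:K} the terms containing $K$ are $o(1)$. By \eqref{eq:close} we may replace $F_1v$ with $F_2v$, or $F_2u$ with $F_1u$, in any of the other terms, at the cost of an error $o(1)$. As $F_1$ and $F_2$ are unitary, we obtain
\begin{align*}
\langle p,F_1v\rangle&=\langle F_1f_1,F_1v\rangle-\langle F_2f_2,F_2v\rangle+o(1)=(Qu|v)+o(1),\\
\langle F_2u,q\rangle&=\langle F_1u,F_1g_1\rangle-\langle F_2u,F_2g_2\rangle+o(1)=(u|Qv)+o(1).
\end{align*}
Since $Q$ is self-adjoint, $(Qu|v)=2\,(Qu|v)+o(1)$, that is, $(Qu|v)\to0$.
\end{proof}

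\section{Proof of the main results}\label{sec:proof}

By \eqref{eq:weak}, each individual term of the series in \eqref{eq:formula} tends to $0$ as $\tau\to\infty$.

\subsection{Proof of Theorems \ref{thm:cell} and \ref{thm:guide}}

Under \eqref{eq:finite}, condition \eqref{eq:ell2} holds and the series in \eqref{eq:formula} reduces to its first $N$ terms. Hence $\widehat V$ vanishes on $\R^2\times\Z$, and $V=0$ by Plancherel's theorem on $\R^2\times(0,2\pi)$. Thus $V_1=V_2$ in $Y$ and, for periodic potentials, in $\Omega$. \qed

\subsection{Proof of Theorems \ref{thm:stability} and \ref{thm:asymptotic}}

Let $\delta_N:=\sup_{k\geq N}|\lambda_{1,k}-\lambda_{2,k}|$. Discard the terms $k<N$ in \eqref{eq:formula}, and apply the Cauchy--Schwarz and Bessel inequalities to the others. With \eqref{eq:weak}, this gives
$$
(2\pi)^{3/2}\,|\widehat V(\xi)|\leq\delta_N\lim_{\tau\to\infty}\|u_\tau\|\,\|v_\tau\|=2\pi|\omega|\,\delta_N,
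$$
which is \eqref{eq:stability}. Under the assumptions of Theorem \ref{thm:asymptotic} we have $\delta_N\to0$, so $\widehat V=0$ and $V_1=V_2$. \qed

\begin{remark}
Condition \eqref{eq:ell2} was used only through $\sum_k\epsilon_k^2<\infty$, so $L^2(\Gamma)$ may be replaced there by $L^1(\Gamma)$.
\end{remark}

\begin{remark}
The same proof applies in the setting of \cite{So}, where $Y$ is a bounded $C^{1,1}$ domain of $\R^d$, $d\geq2$, with the Dirichlet condition on $\Gamma=\partial Y$. One takes $\kappa=0$ and any unit vector $\eta$ orthogonal to $\xi\in\R^d$. Under \eqref{eq:ell2}, the result is
$$
\Big|\int_Y(V_1-V_2)(x)\,\e^{-\ii\xi\cdot x}\,dx\Big|\leq|Y|\,\limsup_{k\to\infty}|\lambda_{1,k}-\lambda_{2,k}| .
$$
\end{remark}

\end{document}
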